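\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.4cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\Rr}{\mathbb R}
\newcommand{\Qq}{\mathbb Q}
\newcommand{\Cc}{\mathbb C}
\newcommand{\Hh}{\mathbb H}
\newcommand{\De}{\Delta}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\PsAut}{PsAut}
\DeclareMathOperator{\Amp}{Amp}
\DeclareMathOperator{\Mov}{Mov}
\DeclareMathOperator{\Eff}{Eff}
\DeclareMathOperator{\BigC}{Big}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title[The cone conjecture for fibrations of Fujiki type]{On the relative Morrison-Kawamata cone conjecture for fibrations of Fujiki type}
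\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the cone conjecture for the ample cone of every klt Calabi-Yau fiber space whose geometric generic fiber has top intersection form a power of a quadratic form. The dimension, the boundary and the Betti numbers are arbitrary, and neither a symplectic form nor a Torelli theorem is used. The automorphisms come from a numerical compactness criterion valid for all klt Calabi-Yau pairs. The criterion rests on a second-order version of Siu's inequality.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the following conjecture of Morrison, Kawamata and Totaro \cite{Mor93,Kaw97,Tot10}.

\begin{conjecture}\label{conj}
Let $(X,\De)\to S$ be a $\Qq$-factorial klt Calabi-Yau fiber space.
\begin{enumerate}
\item The action of $\PsAut(X/S,\De)$ on $\overline{\Mov}^e(X/S)$ admits a rational polyhedral fundamental domain.
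\item The action of $\Aut(X/S,\De)$ on $\overline{\Amp}^e(X/S)$ admits a rational polyhedral fundamental domain.
\end{enumerate}
\end{conjecture}

Over a point, the conjecture holds for surfaces \cite{Ste85,Kaw97,Tot10}, abelian varieties \cite{PS12}, hyperk\"ahler manifolds \cite{Mar11,AV17}, and $\Qq$-factorial terminal primitive symplectic varieties with $b_2\geq5$ \cite{LMP24}. Finite quotients are treated in \cite{Gac25}, and rationally connected pairs in \cite{Xu26}. In the relative setting, Li and Zhao \cite{LZ25} reduced the conjecture to a covering statement and proved a weak form of (1) for K3 fibrations. Later work treats surface fibrations \cite{Li23,MS24}, families of hyperk\"ahler manifolds of the known deformation types \cite{HPX24}, and degenerate cones \cite{LZh26}.

The main difficulty is to produce automorphisms. For symplectic varieties they come from the global Torelli theorem, and the walls of the ample cone are controlled by deformation theory. We show that one numerical identity can replace both. A projective variety $X$ of dimension $n=2m>0$ is \emph{of Fujiki type} if there are a rational quadratic form $q$ and a constant $c$ such that
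\[
x^n=c\,q(x)^m\qquad\text{for all }x\in N^1(X)_\Rr .
\]

\begin{theorem}\label{thm: main}
Let $(X,\De)\to S$ be a $\Qq$-factorial klt Calabi-Yau fiber space whose geometric generic fiber is of Fujiki type. Then Conjecture \ref{conj} (2) holds for $(X,\De)\to S$.
\end{theorem}

Every surface is of Fujiki type, and so is every primitive symplectic variety \cite{Sch20}. The property passes to finite quotients, by pulling back divisors. This gives the following.

\begin{corollary}
Conjecture \ref{conj} (2) holds in relative dimension two. It also holds whenever the geometric generic fiber is a finite quotient of a primitive symplectic variety, with no condition on its singularities, its second Betti number or its deformation type.
\end{corollary}

Theorem \ref{thm: main} is deduced from a result that needs no assumption on the intersection form. For an ample $\Rr$-class $L$ on a projective variety of dimension $n\geq 2$, put
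\begin{equation}\label{eq: norm}
\la x,y\ra_L=\frac{x\cdot y\cdot L^{n-2}}{L^n},\qquad \|x\|_L^2=2\la x,L\ra_L^2-\la x,x\ra_L .
\end{equation}
By the Hodge index theorem, $\|\cdot\|_L$ is a Euclidean norm. We call it the \emph{Hodge norm}.

\begin{theorem}\label{thm: compact}
Let $(X,\De)$ be a projective klt Calabi-Yau pair of dimension $n\geq2$. There is a $\delta>0$ with the following property. For every $R>0$ there is a compact set $\mathcal K\subset\BigC(X)$ such that $\Aut(X,\De)\cdot\mathcal K$ contains every ample class $L$ for which
\[
L^n\leq R\qquad\text{and}\qquad\|A-L\|_L<\delta\ \text{ for some Cartier divisor }A.
\]
\end{theorem}

The divisor $A$ is not assumed to be nef or even pseudo-effective. Hence the hypothesis does not involve the walls of the ample cone, however close they come to $L$. For pairs without fibrations, the theorem makes Conjecture \ref{conj} (2) equivalent to a statement of Diophantine approximation (Corollary \ref{cor: unfibered}). The positivity needed in its proof is supplied by the next inequality, in which $t_+=\max\{t,0\}$.

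\begin{theorem}\label{thm: Siu}
Let $X$ be a normal projective variety of dimension $n\geq2$ and let $L$ be an ample class. Let $B$ be a big class such that $B\cdot L^{n-2}\cdot E\geq0$ for every prime divisor $E$. Put $b=\la B,L\ra_L$ and $\sigma^2=b^2-\la B,B\ra_L$. Then
\[
\vol(L-B)\geq\Big((1-b)_+^n-\binom n2\sigma^2\Big)L^n .
\]
\end{theorem}

Siu's inequality \cite[Theorem 2.2.15]{Laz04} gives the bound $(1-nb)L^n$ and requires $B$ to be nef. Theorem \ref{thm: Siu} is an equality when $B$ is proportional to $L$, and this is what allows it to be iterated.

We do not prove Conjecture \ref{conj} in general, and we do not treat part (1). For an arbitrary intersection form, we do not know how to find the divisors $A$ required in Theorem \ref{thm: compact}. Our proofs rely on three results from recent preprints: the existence of good minimal models, numerical semiampleness, and a constructibility theorem of Serebrennikov. They are stated in Section \ref{sec: prelim}. Theorem \ref{thm: Siu} uses none of them.

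Several ideas come from earlier work. Szendr\H oi \cite{Sze99} deduced finiteness of polarizations from boundedness, and Wilson \cite{Wil21} used the cubic form of a Calabi-Yau threefold to find big divisors of bounded volume. The proof of Theorem \ref{thm: Siu} is modeled on the algebraic proof of the Morse inequalities \cite{Ang96}. The use of hyperbolic space and its cusps follows \cite{Tot10}. Translations of the generic fiber are used as in \cite{Kaw97,Li23,LZh26}. The passage from pseudo-automorphisms to automorphisms follows \cite{LZ25,Xu24}, and related descent arguments appear in \cite{BLL20,Gac25}.

Section \ref{sec: prelim} collects the results that we quote. Section \ref{sec: volume} proves Theorem \ref{thm: Siu} and constructs big divisors near an ample class. Section \ref{sec: compact} proves Theorem \ref{thm: compact}. Section \ref{sec: generic} compares a fiber space with its generic and geometric generic fibers, and Section \ref{sec: Fujiki} proves Theorem \ref{thm: main}.

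\section{Preliminaries}\label{sec: prelim}

\subsection{Cones and groups}
We work over $\Cc$ and use the notation of \cite{LZ25} for cones of divisors. A \emph{fibration} is a projective surjective morphism of normal quasi-projective varieties with connected fibers. A \emph{klt Calabi-Yau fiber space} is a fibration $(X,\De)\to S$ with $(X,\De)$ klt and $K_X+\De\sim_\Rr0/S$. Since geometric generic fibers need not be $\Qq$-factorial, we assume $\Qq$-factoriality only where we say so. The algebraic closure of $\Cc(S)$ is isomorphic to $\Cc$, so our results over $\Cc$ apply to geometric generic fibers.

In Conjecture \ref{conj} and Theorem \ref{thm: compact}, the groups are required to preserve the support of $\De$, as in \cite{LZ25}. We may replace $\De$ by a rational klt Calabi-Yau boundary with the same support. From now on $\De$ is rational, and we work with the finite index subgroups that preserve $\De$ itself.

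We call a subset of $\Amp(X/S)$ \emph{covered} if it lies in $\Aut(X/S,\De)\cdot P$ for some rational polyhedral cone $P\subset\Eff(X/S)$. A finite union of covered sets is covered. Over a point, a set of ample classes contained in a compact subset of $\BigC(X)$ is covered. By \cite[Theorem 1.3 (3)]{LZ25}, Conjecture \ref{conj} (2) holds if and only if $\Amp(X/S)$ is covered.

\subsection{Minimal models and boundedness}

\begin{theorem}\label{thm: MMP}
Let $(X,\De)\to S$ be a klt Calabi-Yau fiber space.
\begin{enumerate}
\item Every effective $\Rr$-Cartier divisor on $X$ has a good minimal model over $S$. If it is nef over $S$, then it is semiample over $S$.
\item If $S$ is a point, then every nef $\Qq$-Cartier divisor is numerically equivalent to a semiample one.
\item Let $X$ be $\Qq$-factorial and let $P\subset\Eff(X/S)$ be a rational polyhedral cone. Then $P\cap\overline{\Amp}(X/S)$ is rational polyhedral, and the classes in $P$ that are big over $S$ have only finitely many ample models over $S$.
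\end{enumerate}
\end{theorem}

Part (1) follows from the good minimal model theorem, due to OpenAI; see \cite[Theorem 1.1]{HJL26}. Part (2) is a case of the main theorem of \cite{Ope26}. Part (3) follows from (1) and \cite[Theorems 2.7 and 2.8]{LZ25}: the cone $P$ is a finite union of polyhedral cones, each of which becomes semiample on a single model, and there the contraction depends only on the face.

\begin{theorem}[{\cite[Corollaries 1.4 and 1.6]{Bir23}}]\label{thm: Birkar}
Consider projective klt Calabi-Yau pairs $(Z,\De_Z)$ of fixed dimension, with coefficients in a fixed finite set of rational numbers, together with nef and big integral divisors $N$.
\begin{enumerate}
\item There is a uniform $k$ such that $|kN|$ defines a birational map.
\item If $N\geq0$ and $\vol(N)$ is bounded above, then the pairs $(Z,\operatorname{Supp}(\De_Z+N))$ form a bounded family.
\end{enumerate}
\end{theorem}

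The next result is due to Serebrennikov. We use the formulation in \cite[Theorem 2.8]{Xu26}.

\begin{theorem}\label{thm: Ser}
Let $(Y,\De_Y)$ be a projective $\Qq$-factorial klt Calabi-Yau pair with rational boundary. Let $(\mathcal Y,\mathcal D)\to\mathcal S$ be a projective family of pairs with rational boundary over a base of finite type. Then there is a morphism of finite type $\mathcal T\to\mathcal S$ with the following properties.
\begin{enumerate}
\item Its image contains every closed point whose fiber is isomorphic in codimension one to $(Y,\De_Y)$.
\item Over each connected component of $\mathcal T$, the pulled-back family is a product whose fiber is isomorphic in codimension one to $(Y,\De_Y)$.
\end{enumerate}
\end{theorem}

\subsection{Terminal models}
Let $f\colon(X,\De)\to S$ be a klt Calabi-Yau fiber space. By \cite[Corollary 1.4.3]{BCHM10}, there is a crepant projective birational morphism
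\[
\pi\colon(Y,\De_Y)\to(X,\De)
\]
such that $Y$ is $\Qq$-factorial and its prime divisors are exactly the divisors over $X$ of log discrepancy at most $1$. We fix this model. Then $\Aut(X/S,\De)$ is a subgroup of $\PsAut(Y/S,\De_Y)$, and $\pi^*$ is equivariant.

\begin{lemma}\label{lem: cosets}
Let $\eta$ be the generic point of $S$.
\begin{enumerate}
\item Every automorphism of $(X_\eta,\De_\eta)$ defines an element of $\PsAut(Y/S,\De_Y)$.
\item Let $P\subset\Eff(Y/S)$ be a rational polyhedral cone. The elements $\gamma\in\PsAut(Y/S,\De_Y)$ for which $\gamma\cdot\pi^*\Amp(X/S)$ meets $P$ lie in finitely many cosets $\gamma_j\Aut(X/S,\De)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose a rational $r$-canonical form $\omega$ with $\operatorname{div}\omega+r\De=f^*G$ for a Cartier divisor $G$ on $S$. An automorphism $\gamma$ of $(X_\eta,\De_\eta)$ multiplies $\omega$ by an element of $\Cc(S)^*$. By the finiteness of log pluricanonical representations \cite{FG14}, this element is a root of unity. A divisor $E$ over $X$ has log discrepancy $1+(\ord_E\omega-\ord_Ef^*G)/r$, so $\gamma$ preserves log discrepancies. Therefore it permutes the prime divisors of $Y$ and preserves $\De_Y$.

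(2) If $L$ is ample over $S$, then the ample model of $\gamma\cdot\pi^*L$ is $\pi\circ\gamma^{-1}\colon Y\dashrightarrow X$. By Theorem \ref{thm: MMP} (3), only finitely many such models occur. If $\gamma$ and $\gamma_j$ give the same one, then $\gamma_j^{-1}\gamma$ is an automorphism of $X$ over $S$, and it preserves $\De$.
\end{proof}

\begin{lemma}\label{lem: finite}
Let $S$ be a point and let $v>0$. The classes of big and movable prime divisors on $Y$ of volume at most $v$ form finitely many $\PsAut(Y,\De_Y)$-orbits.
\end{lemma}

\begin{proof}
Such a divisor $Q$ becomes nef on a small $\Qq$-factorial modification $Y'$ of $Y$. By Theorem \ref{thm: Birkar} (2), the triples $(Y',\De_{Y'},Q_{Y'})$ are fibers of finitely many families $(\mathcal Y,\mathcal D,\mathcal Q)\to\mathcal S$. By Theorem \ref{thm: Ser}, we may assume that each $(\mathcal Y,\mathcal D)$ is a product, with fiber $(Y_i,\De_i)$ isomorphic in codimension one to $(Y,\De_Y)$. Fix one such identification for each $i$. The fibers of $\mathcal Q$ then give finitely many classes on $Y$, and every $Q$ is carried to one of them by a pseudo-automorphism.
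\end{proof}

\section{Volumes and the Hodge norm}\label{sec: volume}

No Calabi-Yau condition is imposed in this section.

\begin{proof}[Proof of Theorem \ref{thm: Siu}]
Write $B\equiv H+\sum e_aE_a$, with $H$ ample, $E_a$ prime and $e_a>0$. Both sides of the inequality are continuous in $L$ and $B$. After adding a small multiple of $L$ to $B$, we have
\begin{equation}\label{eq: strict}
B\cdot L^{n-2}\cdot E_a>0\quad\text{for all }a.
\end{equation}
This is the only positivity that we use, and it survives small perturbations of $L$, $H$ and the $e_a$. Perturbing and rescaling, we may assume that $L$ is very ample and $B$ is Cartier. Put $d=L^n$.

Let $X=X_n\supset X_{n-1}\supset\dots\supset X_1$ be cut out by general members of $|L|$. These varieties are normal, and the curves $E_a\cap X_2$ are irreducible. By \eqref{eq: strict}, the big divisor $B|_{X_2}$ has positive degree on every curve, so it is ample. For $k>0$ put
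\[
\psi_j(i)=h^0(X_j,iL-kB)-h^1(X_j,iL-kB).
\]

\smallskip
\noindent Step 1. We claim that $H^1(X_j,-iL-kB)=0$ for all $j\geq2$ and $i\geq0$. For $j=2$, this is Mumford's vanishing theorem for ample divisors on normal surfaces \cite{Mum67}. For $j>2$, the case $j-1$ shows that
\[
H^1(X_j,-(i+1)L-kB)\to H^1(X_j,-iL-kB)
\]
is surjective for all $i\geq0$. The source vanishes for $i\gg0$ by the Enriques-Severi-Zariski lemma, which proves the claim. In particular, $\psi_j(0)\geq0$ for $j\geq 2$.

Truncating the long exact sequence of restriction to $X_{j-1}$ after the $H^1$ terms gives $\psi_j(i)\geq\psi_j(i-1)+\psi_{j-1}(i)$. Hence, for $n\geq3$,
\begin{equation}\label{eq: sum}
h^0(X,k(L-B))\geq\psi_n(k)\geq\sum_{i=1}^k\binom{k-i+n-3}{n-3}\psi_2(i).
\end{equation}

\smallskip
\noindent Step 2. The following estimates are uniform for $0\leq i\leq k$. By Riemann-Roch,
\[
\chi(X_2,iL-kB)=\tfrac d2\big((i-kb)^2-k^2\sigma^2\big)+O(k).
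\]
By Serre duality and repeated restriction to the smooth curve $X_1$,
\[
h^2(X_2,iL-kB)\leq\sum_{l\geq0}h^0\big(X_1,K_{X_2}+kB-(i+l)L\big)\leq\tfrac d2(kb-i)_+^2+O(k).
\]
Subtracting, we obtain
\[
\psi_2(i)\geq\tfrac d2\big((i-kb)_+^2-k^2\sigma^2\big)-O(k).
\]
For $n=2$, take $i=k$. For $n\geq3$, substitute into \eqref{eq: sum} and let $k\to\infty$:
\[
\vol(L-B)\geq n!\,\frac d2\int_0^1\frac{(1-t)^{n-3}}{(n-3)!}\big((t-b)_+^2-\sigma^2\big)\,dt
=d\Big((1-b)_+^n-\binom n2\sigma^2\Big).\qedhere
\]
\end{proof}

A class close to $L$ in the Hodge norm need not be big, because an exceptional divisor over a point can have arbitrarily small norm. The next proposition shows that this can be corrected without losing control of degrees.

\begin{proposition}\label{prop: big}
Let $Y$ be a normal $\Qq$-factorial projective variety of dimension $n\geq2$ and Picard number $\rho$. Put $\delta=2^{-n}/(12n\sqrt\rho)$. Let $L$ be an ample class and let $A$ be a divisor with $\|A-L\|_L<\delta$. Then there is an effective integral divisor $N$ such that
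\begin{enumerate}
\item $A+N$ is big, and
\item the movable part $Q$ of any nonempty system $|k(A+N)|$ satisfies $Q\cdot L^{n-1}\leq2kL^n$.
\end{enumerate}
\end{proposition}

\begin{proof}
We drop the subscript $L$. The form $\la\ ,\ \ra$ has signature $(1,\rho-1)$, and $|\la x,y\ra|\leq\|x\|\|y\|$. For distinct prime divisors $E,F$ we have $\la E,F\ra\geq0$ and $\la E,L\ra>0$. Put
\[
\lambda=2^{-n}/n\leq1/8,\qquad\epsilon=\lambda/(3\sqrt\rho)=4\delta.
\]

\smallskip
\noindent Step 1. Let $\mathcal E$ be a finite set of prime divisors with negative definite Gram matrix, so that $|\mathcal E|<\rho$. Let $L_{\mathcal E}$ be the orthogonal projection of $L$ to $\mathcal E^\perp$. The class $L_{\mathcal E}-L$ is a combination of the members of $\mathcal E$ and pairs negatively with each of them. As in the Zariski decomposition on a surface, its coefficients are therefore nonnegative. If we write $\la L_{\mathcal E},L_{\mathcal E}\ra=1+\theta(\mathcal E)$, then $\theta(\mathcal E)\geq0$ and
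\[
\|L_{\mathcal E}-L\|^2=2\theta(\mathcal E)^2+\theta(\mathcal E).
\]

Among the sets with $\theta(\mathcal E)\leq|\mathcal E|\epsilon^2$, which include the empty set, choose one of largest cardinality. Let $p$ be the orthogonal projection to $\mathcal E^\perp$ and put $L'=p(L)$. Then $L'-L$ is effective, and
\begin{equation}\label{eq: close}
\|L'-L\|\leq\sqrt{3\rho}\,\epsilon=\lambda/\sqrt3.
\end{equation}
We claim that
\begin{equation}\label{eq: walls}
\la L'+v,E\ra\geq0\quad\text{for all prime divisors $E$ and all $v\in\mathcal E^\perp$ with }\|v\|\leq\epsilon/2.
\end{equation}
This is clear for $E\in\mathcal E$. Otherwise, put $E'=p(E)$ and $e=\la L',E\ra$. Then $e\geq\la L,E\ra>0$ and $e=\la L',E'\ra=\la L,E'\ra$. If $\la E',E'\ra<0$, then $\mathcal E\cup\{E\}$ is negative definite and
\[
\theta(\mathcal E\cup\{E\})=\theta(\mathcal E)+\frac{e^2}{-\la E',E'\ra}.
\]
By the maximality of $\mathcal E$, we get $-\la E',E'\ra\leq e^2/\epsilon^2$ in every case. Thus $\|E'\|^2\leq(2+\epsilon^{-2})e^2\leq4e^2/\epsilon^2$. It follows that $|\la v,E\ra|=|\la v,E'\ra|\leq e$, which proves \eqref{eq: walls}.

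\smallskip
\noindent Step 2. Let $v\in\mathcal E^\perp$ with $\|v\|\leq\epsilon/2$. We show that
\begin{equation}\label{eq: double}
L'+v\text{ is big}\quad\Longrightarrow\quad L'-2v\text{ is big}.
\end{equation}
By \eqref{eq: walls}, Theorem \ref{thm: Siu} applies to the big class $B=L'+v$ and the ample class $\frac32L$. By \eqref{eq: close}, $\|B-L\|\leq\lambda$. The corresponding invariants therefore satisfy $b\leq\frac23(1+\lambda)\leq\frac34$ and $\sigma\leq\lambda$. Since $4^{-n}>\binom n2\lambda^2$, the class $\frac32L-B$ is big. Adding the effective class $\frac32(L'-L)$, we find that $\frac12L'-v$ is big. This proves \eqref{eq: double}.

Since $L'$ is big, so is $L'+(-\frac12)^jv$ for $j\gg0$. Applying \eqref{eq: double} $j$ times shows that $L'+v$ is big for every such $v$.

\smallskip
\noindent Step 3. For any class $x$ we have $\la p(x),p(x)\ra\geq\la x,x\ra\geq-\|x\|^2$. Hence
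\[
\|p(x)\|^2=2\la x,L'\ra^2-\la p(x),p(x)\ra\leq(2\|L'\|^2+1)\|x\|^2\leq4\|x\|^2.
\]
In particular $\|p(A)-L'\|\leq\epsilon/2$, so $p(A)$ is big by Step 2. As $p(A)-A$ is a combination of members of $\mathcal E$, there is an effective integral divisor $N$, supported on $\mathcal E$, such that $A+N$ is big.

Let $Q$ be as in (2). It pairs nonnegatively with effective divisors because it is movable, and so does $L'$ by \eqref{eq: walls}. Therefore
\[
\la Q,L\ra\leq\la Q,L'\ra\leq k\la A+N,L'\ra=k\la A,L'\ra\leq k\|A\|\|L'\|\leq2k.\qedhere
\]
\end{proof}

\section{A compactness criterion}\label{sec: compact}

\begin{proof}[Proof of Theorem \ref{thm: compact}]
Let $\pi\colon Y\to X$ be the terminal model and let $\delta$ be the constant of Proposition \ref{prop: big} for $Y$. Let $k$ be given by Theorem \ref{thm: Birkar} (1) for dimension $n$ and the coefficients of $\De_Y$. Take $L$ and $A$ as in the theorem, and use the same letters for their pullbacks to $Y$.

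Add a small ample class to $L$ to obtain an ample class $L_1$ on $Y$ with $\|A-L_1\|_{L_1}<\delta$ and $2L_1^n\leq3L^n$. Proposition \ref{prop: big} provides a big integral divisor $A+N$. By Theorem \ref{thm: Birkar} (1), applied to a minimal model of $A+N$, the system $|k(A+N)|$ defines a birational map. A general member $Q$ of its movable part is a prime divisor, and
\[
\vol(Q)\geq1,\qquad Q\cdot L^{n-1}\leq Q\cdot L_1^{n-1}\leq3kL^n.
\]

Choose a small $\Qq$-factorial modification of $Y$ on which $Q$ is nef. Let $\tilde Q$ be the pullback of this nef divisor to a common resolution, and put $s_i=\tilde Q^i\cdot L^{n-i}$. Then $s_0=L^n$, $s_1\leq3ks_0$ and $s_n=\vol(Q)$. The Khovanskii-Teissier inequalities give $s_i\leq(3k)^is_0$. In particular,
\[
1\leq\vol(Q)\leq(3k)^nL^n\leq(3k)^nR.
\]
By Siu's inequality, $CQ-L$ is pseudo-effective for $C=n(3k)^{n-1}R\geq ns_{n-1}/s_n$.

By Lemma \ref{lem: finite}, there are classes $Q_1,\dots,Q_r$, depending only on $R$, and an element $\gamma\in\PsAut(Y,\De_Y)$ with $\gamma\cdot Q\equiv Q_i$ for some $i$. Pseudo-automorphisms preserve the volume and the pseudo-effective cone. Hence $\gamma\cdot L$ lies in
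\[
\mathcal K_Y=\bigcup_{i=1}^r\big\{x\mid CQ_i-x\text{ is pseudo-effective and }\vol(x)\geq(3k)^{-n}\big\}.
\]
This is a compact subset of $\BigC(Y)$, so it is contained in a rational polyhedral subcone of $\Eff(Y)$. By Lemma \ref{lem: cosets} (2), we have $\gamma=\gamma_j\alpha$ with $\alpha\in\Aut(X,\De)$ and $\gamma_j$ in a fixed finite set. We may therefore take
\[
\mathcal K=(\pi^*)^{-1}\Big(\bigcup_j\gamma_j^{-1}\mathcal K_Y\Big).\qedhere
\]
\end{proof}

In the next corollary, the group $G$ need not preserve the ample cone, and it need not act on all of $N^1(X)$.

\begin{corollary}\label{cor: symmetry}
Let $(X,\De)$ be as in Theorem \ref{thm: compact}. Let $\Lambda\subset N^1(X)$ be a sublattice, and let $G\subset\GL(\Lambda)$ be a group preserving the form $x\mapsto x^n$. Let $\Omega\subset\Lambda_\Rr$ be a compact set on which $x^n>0$. Then
\[
\Amp(X)\cap G\cdot\Omega\subset\Aut(X,\De)\cdot\mathcal K
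\]
for some compact set $\mathcal K\subset\BigC(X)$.
\end{corollary}

\begin{proof}
Formula \eqref{eq: norm} defines a quadratic form $\|\cdot\|_x^2$ whenever $x^n>0$. It depends continuously on $x$, it is $G$-equivariant, and it satisfies $\|tv\|_{tx}^2=\|v\|_x^2$. Taking a lattice point nearest to $tx$, we find a $t>0$ with the following property:
\begin{equation}\label{eq: approx}
\text{for each $x\in G\cdot\Omega$ there is an $A\in\Lambda$ with }\|A-tx\|_{tx}^2<\delta^2.
\end{equation}
Since $(tx)^n$ is bounded on $G\cdot\Omega$, Theorem \ref{thm: compact} applies.
\end{proof}

\begin{corollary}\label{cor: unfibered}
Let $(X,\De)$ and $\delta$ be as in Theorem \ref{thm: compact}. Suppose that $X$ is $\Qq$-factorial and has no fibration $X\to T$ with $0<\dim T<n$. Then Conjecture \ref{conj} (2) holds if and only if there is an $R$ such that every ample ray contains a class $L$ with $L^n\leq R$ and $\|A-L\|_L<\delta$ for some Cartier divisor $A$.
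\end{corollary}

\begin{proof}
The condition is sufficient by Theorem \ref{thm: compact}. Conversely, the generators of a fundamental domain are semiample, hence big. The slice $\Omega$ of this domain on which $x^n=1$ is then compact. Apply \eqref{eq: approx} with $G$ the image of $\Aut(X,\De)$.
\end{proof}

\section{Generic and geometric fibers}\label{sec: generic}

We use the following proposition twice: for the fiber space in Theorem \ref{thm: main}, and for the fibrations that appear at the cusps.

\begin{proposition}\label{prop: generic}
Let $(X,\De)\to S$ be a klt Calabi-Yau fiber space. Let $X\to T$ be a fibration over $S$, with $T$ projective over $S$, and let $M$ be the pullback of a divisor on $T$ that is ample over $S$. Let $\eta$ be the generic point of $T$, and let $\Pi\subset\Eff(X_\eta)$ be a rational polyhedral cone.

Then there is a rational polyhedral cone $P\subset\overline{\Amp}^e(X/S)$ with the following property. For each $L\in\Amp(X/S)$ with $L_\eta\in\Aut(X_\eta,\De_\eta)\cdot\Pi$, there is an $\alpha\in\Aut(X/T,\De)$ such that $\alpha\cdot L\in P+\Rr M$.
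\end{proposition}

\begin{proof}
Put $K=\Cc(T)$ and let $\pi\colon Y\to X$ be the terminal model. Let $V\subset N^1(Y/S)_\Rr$ be spanned by the prime divisors that do not dominate $T$. Put $U=N^1(Y/S)_\Rr/V$, and let $U_0$ be the kernel of $U\to N^1(Y_\eta)_\Rr$. Taking closures of divisors gives a surjection $\Pic(Y_\eta)_\Rr\to U$. Since klt singularities are rational, $U_0$ is the image of $\Pic^0(X_\eta)_\Rr$.

\smallskip
\noindent Step 1. The group $\mathcal A=\Aut^0(X_\eta,\De_\eta)$ is an abelian variety over $K$ of the same dimension as $\Pic^0_{X_\eta/K}$ \cite[Theorem 4.5]{Xu20}. For a divisor $\ell$ on $X_\eta$, the map $a\mapsto a_*\ell-\ell$ is a homomorphism $\mathcal A\to\Pic^0_{X_\eta/K}$. It depends linearly on the numerical class of $\ell$. For a real ample class $\ell$, the resulting element of $\operatorname{Hom}(\mathcal A,\Pic^0_{X_\eta/K})_\Rr$ is invertible. Indeed, pulling back along an orbit map over $\bar K$ turns it, up to sign, into a real polarization of $\mathcal A$.

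We obtain a homomorphism
\[
\phi\colon\mathcal A(K)\to\operatorname{Hom}\big(N^1(X_\eta)_\Rr,U_0\big).
\]
Its image $\Lambda$ is discrete, because the classes of Weil divisors form a lattice in $U$. By the previous paragraph,
\begin{equation}\label{eq: onto}
U_0=\{v(\ell)\mid v\in\Lambda_\Rr\}\quad\text{for every ample class }\ell.
\end{equation}
If $x\in U$ restricts to $\pi^*\ell$, then $a\cdot x=x+\phi(a)(\ell)$ for $a\in\mathcal A(K)$. Choose finitely many $a_j\in\mathcal A(K)$ such that the convex hull of the $\phi(a_j)$ surjects onto $\Lambda_\Rr/\Lambda$. Choose effective $\Qq$-divisors $D_i$ on $Y$ whose restrictions to $Y_\eta$ generate $\pi^*\Pi$.

\smallskip
\noindent Step 2. Let $L$ be as in the statement. By Lemma \ref{lem: cosets} (1), an element of $\PsAut(Y/T,\De_Y)$ moves $\pi^*L$ to a class $x$ that restricts to $\pi^*\ell$, with $\ell\in\Pi$ ample. By \eqref{eq: onto}, in $U$ we can write
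\[
x=\sum_ic_iD_i+v(\ell),\qquad c_i\geq0,\quad v\in\Lambda_\Rr.
\]
After applying an element of $\mathcal A(K)$, we may assume that $v=\sum_jt_j\phi(a_j)$ with $t_j\geq0$ and $\sum t_j=1$. Then
\[
x=\sum_{i,j}c_it_j\,(a_j\cdot D_i)\quad\text{in }U.
\]
Any divisor whose support does not dominate $T$ becomes effective over $S$ after adding a multiple of $M$. Apply this to a basis of $V$ and to its negatives. We obtain a rational polyhedral cone $P_1\subset\Eff(Y/S)$, independent of $L$, such that
\[
\gamma\cdot\pi^*L\in P_1+\Rr M\quad\text{for some }\gamma\in\PsAut(Y/T,\De_Y).
\]

\smallskip
\noindent Step 3. By Lemma \ref{lem: cosets} (2), applied over $T$, we have $\gamma=\gamma_j\alpha$ with $\alpha\in\Aut(X/T,\De)$ and $\gamma_j$ in a fixed finite set. Each $\gamma_j$ fixes $M$. Let $P_2$ be the cone of classes in $\sum_j\gamma_j^{-1}P_1$ that are nef over $T$ and pulled back from $X$. Then $\pi^*(\alpha\cdot L)\in P_2+\Rr M$.

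By Theorem \ref{thm: MMP} (3) and (1), the cone $P_2$ is generated by finitely many $\Qq$-divisors that are semiample over $T$. After adding multiples of $M$, they are semiample over $S$. Being numerically trivial over $X$, they descend to $X$, where they generate the required cone $P$.
\end{proof}

For ample cones, the next result gives the descent from the geometric generic fiber that is asked for at the end of \cite[Section 6]{LZ25}.

\begin{theorem}\label{thm: geometric}
Let $(X,\De)\to S$ be a klt Calabi-Yau fiber space and let $K=\Cc(S)$. If $\Amp(X_{\bar K})$ is covered, then so is $\Amp(X/S)$.
\end{theorem}

\begin{proof}
Let $\bar P$ be a rational polyhedral cone of effective classes whose translates cover $\Amp(X_{\bar K})$. By Theorem \ref{thm: MMP} (3), applied to a terminal model, we may assume that $\bar P$ consists of nef classes. The image $\bar\Gamma$ of $\Aut(X_{\bar K},\De_{\bar K})$ in $\GL(N^1(X_{\bar K}))$ is then finitely generated \cite[Corollary 4.15]{Loo14}.

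Choose a finite Galois extension $K'/K$, with group $G$, over which generators of $N^1(X_{\bar K})$ and lifts of generators of $\bar\Gamma$ are defined. Put $\Gamma'=\Aut(X_{K'},\De_{K'})$, and let $N$ be the kernel of the surjection $\Gamma'\to\bar\Gamma$. The group $N^0=\Aut^0(X_K,\De_K)(K')$ is normal of finite index in $N$, and it is the group of $K'$-points of an abelian variety. By the Lang-N\'eron theorem, multiplication by $|G|$ on $N^0$ has finite kernel and cokernel. Hence $H^1(G,N^0)$ is finite for every action of $G$. By twisting, $H^1(G,N)$ is finite for every action that preserves $N^0$.

Let $\ell\in\Amp(X_K)$, and choose $\gamma\in\Gamma'$ with $\gamma\cdot\ell\in\bar P$. The section
\[
s_\gamma\colon G\to\Gamma'\rtimes G,\qquad g\mapsto\gamma g\gamma^{-1},
\]
fixes $\gamma\cdot\ell$. By the Siegel property \cite[Theorem 3.8]{Loo14}, only finitely many elements of the image of $\Gamma'\rtimes G$ in $\GL(N^1(X_{\bar K}))$ fix an ample class in $\bar P$. Thus the sections $s_\gamma$ induce only finitely many actions of $G$ on $N^1(X_{\bar K})$. Up to conjugation by $N$, the sections that induce a given action are classified by a set $H^1(G,N)$, which is finite.

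Hence there are $\gamma_1,\dots,\gamma_r\in\Gamma'$, independent of $\ell$, such that $s_\gamma=\nu s_{\gamma_i}\nu^{-1}$ for some $i$ and some $\nu\in N$. The element $\beta=\gamma_i^{-1}\nu^{-1}\gamma$ commutes with $G$, so it lies in $\Aut(X_K,\De_K)$. Moreover,
\[
\beta\cdot\ell\in\Pi:=N^1(X_K)_\Rr\cap\sum_i\gamma_i^{-1}\bar P.
\]
The cone $\Pi$ is rational polyhedral. Summing Galois conjugates of effective divisors shows that $\Pi\subset\Eff(X_K)$. Now apply Proposition \ref{prop: generic} with $T=S$.
\end{proof}

\section{The cone conjecture for fibrations of Fujiki type}\label{sec: Fujiki}

\begin{proof}[Proof of Theorem \ref{thm: main}]
By Theorem \ref{thm: geometric}, it is enough to show that $\Amp(X)$ is covered when $(X,\De)$ is a projective klt Calabi-Yau pair of Fujiki type, not necessarily $\Qq$-factorial.

Write $x^n=c\,q(x)^m$. The form $q$ has no zero on the ample cone, so we may assume that it is positive there. Then $c>0$, and automorphisms preserve $q$. We also write $q$ for the associated bilinear form. If $L$ is ample and $q(L)=1$, then expanding $(L+tx)^n$ gives
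\[
\la x,L\ra_L=q(x,L),\qquad\text{and}\qquad\la x,x\ra_L=\frac{q(x)}{n-1}\ \text{ if }q(x,L)=0.
\]
By the Hodge index theorem, $q$ has signature $(1,\rho(X)-1)$. Let $\Hh$ be the component of $\{q=1\}$ that meets the ample cone. It suffices to show that the connected set $\mathcal C=\Amp(X)\cap\Hh$ is covered.

\smallskip
\noindent Step 1. Let $G$ be the group of automorphisms of the lattice $N^1(X)$ that preserve $q$ and $\Hh$. For each primitive isotropic $M\in N^1(X)$ in the closure of $\Rr_{>0}\Hh$, consider the horoball
\[
B_M=\{x\in\Hh\mid q(x,M)\leq\epsilon\}.
\]
For a fixed small $\epsilon>0$, these horoballs are pairwise disjoint and form a locally finite family. By the reduction theory of quadratic forms \cite{Bor69}, $G$ acts cocompactly on the complement $\Hh_0$ of their interiors.

Corollary \ref{cor: symmetry} gives a compact set $\mathcal K\subset\BigC(X)$ with
\[
\mathcal C\cap\Hh_0\subset\Aut(X,\De)\cdot\mathcal K.
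\]
Thus $\mathcal C\cap\Hh_0$ is covered. We may replace $\mathcal K$ by $\mathcal K\cap\Hh$.

Suppose that $\mathcal C$ meets $B_M$ and is not contained in it. Then $\mathcal C$ meets $\partial B_M\subset\Hh_0$, so a translate of $B_M$ by an automorphism meets $\mathcal K$. By local finiteness, the horoballs that meet $\mathcal C$ form finitely many $\Aut(X,\De)$-orbits. It remains to show that $\mathcal C\cap B_M$ is covered for each fixed $M$.

\smallskip
\noindent Step 2. Suppose that $M$ is not nef. The only limit point of $B_M$ on the boundary of $\Hh$ is the ray of $M$. Hence $\overline{\Amp}(X)\cap B_M$ is compact. Its elements are nef with positive self-intersection, so they are big. Therefore $\mathcal C\cap B_M$ is covered.

\smallskip
\noindent Step 3. Suppose that $M$ is nef. By Theorem \ref{thm: MMP} (2), it is the pullback of an ample class under a fibration $X\to T$. We have
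\[
(M+tx)^n=c\,t^m\big(2q(M,x)+tq(x)\big)^m.
\]
Hence $\dim T=m$, and on a general fiber $F$ the form $x^m\cdot F$ is a positive multiple of $q(M,x)^m$. By the Hodge index theorem, every $x$ with $q(M,x)=0$ is numerically trivial on $F$. Thus all ample classes of $X$ restrict to a single rational ray on the generic fiber.

Apply Proposition \ref{prop: generic} to this ray. We obtain nef and effective rational classes $D_1,\dots,D_r$ such that every ample class $L$ satisfies
\[
\alpha\cdot L=D+tM,\qquad\alpha\in\Aut(X/T,\De),\quad D\in\Cone(D_1,\dots,D_r),\quad t\in\Rr.
\]
A nef class has $q\geq0$, so it is proportional to $M$ if it is orthogonal to $M$. Discarding such generators, we may assume that $q(D_i,M)>0$ for all $i$.

Let $L$ span a ray through $\mathcal C\cap B_M$, and normalize it by $q(L,M)=1$. Then $q(L)\geq\epsilon^{-2}$. Since $\alpha$ fixes $M$, we have $q(D,M)=1$, so $D$ lies in a fixed compact set. If $t\geq0$, then
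\[
\alpha\cdot L\in\Cone(D_1,\dots,D_r,M)\subset\Eff(X).
\]
If $t<0$, then the inequality $q(D)+2t=q(L)\geq\epsilon^{-2}$ bounds $t$ from below. In this case $\alpha\cdot L$ lies in a fixed compact set of nef classes with $q\geq\epsilon^{-2}$, which is a compact subset of $\BigC(X)$. Hence $\mathcal C\cap B_M$ is covered, and the proof is complete.
\end{proof}

\end{document}
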